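# Which Camassa–Holm solutions are continuous in $B^s_{p,\infty}$?

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that some solutions of the Camassa–Holm equation are discontinuous at $t=0$ in $B^s_{p,\infty}$, $s>1+1/p$. We determine which ones. On the circle, and on the line for data whose high frequencies do not escape to infinity, a solution is continuous either at every time or at no time, and an explicit condition on the datum decides which. For arbitrary data on the line the same holds in the local topology. We also determine all points of continuity of the data-to-solution map, on the line and on the circle. The main new ingredient is a rigidity theorem: a fluid particle can stay at rest only if the solution is odd about it.

## 1. Introduction

We study the Camassa–Holm equation
$$u_t+uu_x=-P_x,\qquad P=\tfrac12e^{-|\cdot|}*\big(u^2+\tfrac12u_x^2\big),\qquad u(0)=u_0, \tag{1}$$
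on $\mathbb R$ or on $\mathbb T=\mathbb R/\mathbb Z$. Functions on $\mathbb T$ are regarded as periodic functions on $\mathbb R$, with $L^p$ norms taken over one period. Throughout,
$$1\le p\le\infty,\qquad s>1+1/p .$$
Let $\Delta_j$, $j\ge-1$, be the dyadic blocks of [1]. For $j\ge0$ the symbol of $\Delta_j$ is supported in $\frac34\le 2^{-j}|\xi|\le\frac83$ and equals $1$ on $\frac43\le2^{-j}|\xi|\le\frac32$. Put
$$\Lambda_j=2^{js}\Delta_j,\qquad B=B^s_{p,\infty},\qquad \|f\|=\sup_j\|\Lambda_jf\|_p .$$
The *little Besov space* $B_\circ\subset B$ is defined by $\|\Lambda_jf\|_p\to0$.

A *solution* is a function $u\in C(I;L^p)$ that satisfies (1) and has $\|u(t)\|$ locally bounded. Each $u_0\in B$ has a unique solution on a maximal open interval $I_*\ni0$ (see §2.2).

### 1.1. Previous results

Li, Yu and Zhu [11] constructed, for $s>2+\max\{3/2,1+1/p\}$, a datum $u_0\in B^s_{p,\infty}(\mathbb R)$ with
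$$\limsup_{t\to0^+}\|u(t)-u_0\|>0.$$
They extended this to $s>\max\{3/2,1+1/p\}$ in [12], and to all $s>1+1/p$ in [17, Corollary 1.1]. At $s=1+1/p$ there is norm inflation, by Guo, Liu, Molinet and Yin [9].

For the Euler equations and a class of Burgers-type equations, Li and Yu [10] constructed a datum at which the solution map $B\to L^\infty(0,T;B)$ is discontinuous. Misiołek and Yoneda [14] had shown that the Euler solution map is discontinuous on $C^{1,\alpha}$ but continuous on the little Hölder space.

For $s>1+1/p$, all these discontinuity results concern specially constructed data. We give necessary and sufficient conditions, in the whole of that range.

### 1.2. New results

For $f\in B$, let $Z(f)$ be its set of centres of odd symmetry:
$$Z(f)=\{z\in\mathbb R: f(z+x)=-f(z-x)\text{ for all }x\},\qquad \rho_f=\min\{1,\operatorname{dist}(\cdot,Z(f))\}.$$
If $Z(f)=\emptyset$, then $\rho_f\equiv1$. For $1\le L\le\infty$, let $K_L=\{|x|\le L\}$ on the line and $K_L=\mathbb T$ on the circle. Define
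$$\mathcal D_L(f)=\lim_{R\to\infty}\ \sup_j\ \|\Lambda_jf\|_{L^p(K_L\cap\{2^j\rho_f\ge R\})},\qquad \mathcal D=\mathcal D_\infty,\qquad \mathcal D_{\rm loc}=\sup_{L<\infty}\mathcal D_L .$$
Only indices with $2^j\ge R$ contribute. In particular, if $Z(f)=\emptyset$, then $\mathcal D(f)=\limsup_j\|\Lambda_jf\|_p$.

The *local topology* on $B$ is given by the seminorms $\|f\|_{(L)}=\sup_j\|\Lambda_jf\|_{L^p(K_L)}$, $L<\infty$. On the circle it is the norm topology.

**Theorem A (continuity in time).** *Let $u_0\in B$.*

*(a) There is a constant $C$ such that*
$$\|u(t)-u_0\|\ge\mathcal D_{\rm loc}(u_0)-C|t|\quad\text{for almost every $t$ near $0$}.$$
*Moreover, $\limsup_{t\to0}\|u(t)-u_0\|\le2\mathcal D(u_0)$.*

*(b) If $\mathcal D_{\rm loc}(u_0)>0$, then $u$ is discontinuous from the left and from the right at every time in $I_*$, even in the local topology. Also, $u$ is not Bochner measurable with values in $B$ on any time interval.*

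*(c) If $\mathcal D_{\rm loc}(u_0)=0$, then $u$ is continuous on $I_*$ in the local topology. If $\mathcal D(u_0)=0$, then $u\in C(I_*;B)$.*

*(d) Case (b) holds on an open dense subset of $B$.*

On the circle $\mathcal D_{\rm loc}=\mathcal D$. The same is true on the line for *tight* data, meaning that $\lim_{L\to\infty}\limsup_j\|\Lambda_ju_0\|_{L^p(|x|>L)}=0$. Compactly supported data are tight. In these cases
$$u\in C(I_*;B)\iff u\text{ is continuous from one side at one time}\iff\mathcal D(u_0)=0.$$
The last condition says that either $u_0\in B_\circ$, or $u_0$ is odd about some point and $\Lambda_ju_0$ concentrates within distance $O(2^{-j})$ of the centres of symmetry.

Next, call the intervals $[k,k+1]$, $k\in\mathbb Z$, *cells*. The circle has one cell. A pair $(j,E)$ is *$R$-admissible* if $E$ is a nonempty union of cells and $R\|1_E\|_p\le2^j$. Define
$$\mathcal E(f)=\lim_{R\to\infty}\sup\big\{\|\Lambda_jf\|_{L^p(E)}:(j,E)\text{ is $R$-admissible}\big\}.$$

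**Theorem B (dependence on the data).** *Let $u_0\in B$ and $0<T\in I_*$, and let $v$ be the solution with datum $v_0$. There is $C=C(u_0,T)$ such that*
$$\mathcal E(u_0)\le\limsup_{v_0\to u_0\text{ in }B}\ \sup_{0\le t\le T}\|v(t)-u(t)\|\le C\,\mathcal E(u_0).$$
*For each fixed small $t>0$ we also have $\limsup_{v_0\to u_0}\|v(t)-u(t)\|\ge\mathcal E(u_0)-C\sqrt t$.*

Thus the solution map into $L^\infty(0,T;B)$ is continuous at $u_0$ if and only if $\mathcal E(u_0)=0$. This answers the question posed in the introduction of [11] at every datum. On the circle, or if $p=\infty$, the points of continuity are exactly the elements of $B_\circ$.

Odd symmetry enters Theorem A through the following result, which to our knowledge is new even for smooth solutions. It may be compared with the theorem of Linares and Ponce [13] that a solution vanishing on an open space-time set is zero.

**Theorem C (rigidity).** *If the fluid particle starting at $x_0$ has zero velocity at uncountably many times, then $u_0$ is odd about $x_0$. In particular, $u(\cdot,x_0)$ vanishes on an open time interval if and only if $u_0$ is odd about $x_0$.*

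### 1.3. Examples and scope

**1.** The datum of [11] is $\sum_n2^{-kns}\phi(x)\cos(\frac{17}{12}2^{kn}x)$. Here $k$ is large, $\phi$ is even, $\phi(0)>0$, and $\hat\phi$ is smooth and supported in $[-\frac12,\frac12]$. This datum lies in the open set constructed in the proof of Theorem A(d). Its solution is therefore discontinuous at every time.

**2.** On the line, suppose $\gamma=s-1/p\notin\mathbb N$. Let $\chi,\psi\in C_c^\infty$, with $\chi$ even and equal to $1$ near $0$, and put
$$u_0=\chi(x)\operatorname{sgn}(x)|x|^\gamma+\psi(x).$$
By homogeneity, $\Lambda_ju_0=2^{j/p}\Psi(2^jx)+o(1)$ in $L^p$ for a nonzero Schwartz function $\Psi$. If $\psi$ is odd, then $\mathcal D(u_0)=0$, so $u\in C(I_*;B)$ although $u_0\notin B_\circ$. If $\psi$ is not odd, then $\mathcal D_{\rm loc}(u_0)=\|\Psi\|_p$. So an arbitrarily small smooth perturbation, supported arbitrarily far away, destroys continuity at all times.

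**3.** On the line with $p<\infty$, take $\phi$ as in Example 1 and put
$$u_0=\sum_{j\ge3}2^{-j(s+1)}\phi(2^{-jp}x)\cos(\tfrac{17}{12}2^jx).$$
Then $Z(u_0)=\emptyset$, $\|\Lambda_ju_0\|_p$ has a positive limit, and $\|\Lambda_ju_0\|_\infty\le C2^{-j}$. Hence $\mathcal E(u_0)=\mathcal D_{\rm loc}(u_0)=0<\mathcal D(u_0)$. So the solution map has points of continuity outside $B_\circ$. Since $\|\partial_x\Lambda_ju_0\|_\infty\le C$, inequality (13) below gives $\|u(t)-u_0\|\le C|t|$. Thus $\mathcal D_{\rm loc}$ cannot be replaced by $\mathcal D$ in the lower bound of Theorem A.

The one case we do not decide in general is time continuity in the global norm on the line when $\mathcal D_{\rm loc}(u_0)=0<\mathcal D(u_0)$.

## 2. Preliminaries

Fix $0<\alpha<\min\{1,s-1-1/p\}$, so that $B\subset C^{1,\alpha}$. We write $C_b$ and $C_b^1$ for the spaces of continuous and $C^1$ functions with finite sup norms.

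### 2.1. A localized commutator estimate

For $u\in B$ put
$$r_j[u]=u\,\Lambda_ju_x-\Lambda_j(uu_x+P_x),\qquad k_j(x)=2^j(1+2^j|x|)^{-2}.$$
The norm bounds in the next lemma are standard [1]. We also need the pointwise bound.

**Lemma 1.** *With $C=C(s,p)$,*
$$\|r_j[u]\|_p\le C\|u\|_{W^{1,\infty}}\|u\|,\qquad \|r_j[v]-r_j[u]\|_p\le C(\|u\|+\|v\|)\|v-u\|. \tag{2}$$
*For $j\ge3$,*
$$|r_j[u]|\le C\|u\|_{W^{1,\infty}}\sum_{|l|\le2}k_j*|\Lambda_{j+l}u|+e_j,\qquad\|e_j\|_p\le C2^{-j\alpha}\|u\|^2. \tag{3}$$

*Proof.* Let $j\ge3$, and put
$$a=\sum_{k\le j-4}\Delta_ku,\qquad b=u-a,\qquad c=\sum_{|l|\le2}\Delta_{j+l}u,\qquad T_j=\Delta_j\partial_x(1-\partial_x^2)^{-1}.$$
The spectrum of $a$ lies in $|\xi|\le2^j/6$. Comparing Fourier supports gives
$$2^{-js}r_j[u]=\Big\{[a,\Delta_j]c_x-\Delta_j(a_xc)-T_j(2ac+a_xc_x)\Big\}+\Big\{b\Delta_ju_x-\Delta_j(bb_x)-T_j(b^2+\tfrac12b_x^2)\Big\}.$$

The kernel of $\Delta_j$ is bounded by $Ck_j$. That kernel multiplied by $|x|$, and the kernel of $T_j$, are bounded by $C2^{-j}k_j$. Also $|c_x|\le C2^jk_j*|c|$ and $k_j*k_j\le Ck_j$. Hence the first brace is pointwise at most $C\|u\|_{W^{1,\infty}}\,k_j*|c|$.

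Since $\|b\|_p+2^{-j}\|b_x\|_p\le C2^{-js}\|u\|$, the second brace has $L^p$ norm at most
$$C2^{-js}\|u\|\big(2^j\|b\|_\infty+\|b_x\|_\infty\big)\le C2^{-js}\|u\|\min\{\|u_x\|_\infty,\,2^{-j\alpha}\|u\|\}.$$
This proves (3) and the first bound in (2), which for $j\le2$ follows directly from Hölder's inequality. The second bound in (2) follows by polarization, since $r_j$ is quadratic. ∎

### 2.2. The flow and the local theory

Let $u$ be a solution on a compact interval $I\ni0$. From now on, constants may depend on $u$ and $I$. By interpolation, $u\in C(I;C^{1,\alpha})$.

Let $\eta^t(x)$ be the flow of $u$, with $\eta^0(x)=x$. Put
$$J=\partial_x\eta,\qquad (U,A,\Pi,Q)=(u,u_x,P,P_x)\circ\eta .$$
Then $U_x=AJ$ and $\Pi_x=QJ$. With a dot denoting $\partial_t$,
$$\dot\eta=U,\qquad \dot J=AJ,\qquad \dot U=-Q,\qquad \dot A=U^2-\tfrac12A^2-\Pi. \tag{4}$$
To get the last identity, differentiate $U=u_0-\int_0^tQ$ in $x$ and use $P_{xx}=P-u^2-\frac12u_x^2$. In particular $J,U,A\in C^1(I;C_b)$ and $e^{-C|t|}\le J\le e^{C|t|}$.

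We use the abbreviations
$$f_j=\Lambda_ju_0,\qquad g_j(t)=\Lambda_ju(t),\qquad r_j(t)=r_j[u(t)].$$
Since $(\partial_t+u\partial_x)g_j=r_j$,
$$g_j(t)\circ\eta^t=f_j+\int_0^tr_j(\tau)\circ\eta^\tau\,d\tau. \tag{5}$$
By (2) and Gronwall's inequality,
$$\|u(t)\|\le\|u_0\|\exp\Big(C(s,p)\Big|\int_0^t\|u\|_{W^{1,\infty}}\,d\tau\Big|\Big). \tag{6}$$

*Stability.* We use Lagrangian variables, as in [16]. Let $v$ be a second solution, and let $\delta$ denote the difference of corresponding Lagrangian quantities. We have
$$(\Pi,Q)(x)=\tfrac12\int_{\mathbb R}\big(1,-\operatorname{sgn}(x-y)\big)\,e^{-|\eta(x)-\eta(y)|}\big(U^2+\tfrac12A^2\big)(y)\,J(y)\,dy .$$
The exponential factors for $u$ and $v$ differ by at most $e^{-c|x-y|}(|\delta\eta(x)|+|\delta\eta(y)|)$. For $q\in\{p,\infty\}$, Young's inequality therefore gives $\|\delta(\Pi,Q)\|_q\le C\|\delta(\eta,J,U,A)\|_q$. Apply Gronwall's inequality to (4), and use $|(v-u)\circ\eta|\le|\delta U|+C|\delta\eta|$. The result is
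$$\|v(t)-u(t)\|_q+\|\delta Q(t)\|_q\le C\|v_0-u_0\|_{W^{1,q}}. \tag{7}$$
Here $C$ depends only on $I$ and the $W^{1,\infty}$ bounds of $u$ and $v$. This proves uniqueness.

*Existence.* Danchin [4] (see also [1, Chapter 3]) proved that for $\sigma>\max\{3/2,1+1/p\}$, each datum in $B^\sigma_{p,\infty}(\mathbb R)$ has a unique solution, bounded in that space, on an interval depending only on its norm. Apply this with $\sigma=s+1$ to the data $\sum_{j<n}\Delta_ju_0$, taking $p=\infty$ for periodic data. By (6) at regularities $s$ and $s+1$, these solutions exist and are bounded in $B$ for $|t|\le c/\|u_0\|$. By (7) and interpolation, they converge to a solution with datum $u_0$.

*Nearby solutions.* Let $I\subset I_*$ be compact and let $v_0\to u_0$ in $B$. As long as $\|v-u\|_{W^{1,\infty}}\le1$, (6) bounds $\|v\|$, and then (7) and interpolation make $\|v-u\|_{W^{1,\infty}}$ small. By a continuity argument, $v$ exists on $I$ and is uniformly bounded in $B$. Moreover $v\to u$ in $C(I;B^{s'}_{p,1})$ for all $s'<s$.

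*Symmetry.* The map $u\mapsto-u(t,2z-x)$ preserves solutions. By uniqueness, $Z=Z(u(t))$ and $\rho=\rho_{u(t)}$ do not depend on $t$. For $z\in Z$ we have $\eta^t(z)=z$ and $U(t,z)=Q(t,z)=0$. Since $U$ and $Q$ are bounded and Lipschitz in $x$,
$$|U|+|Q|\le C\rho,\qquad e^{-C|t|}\rho\le\rho\circ\eta^t\le e^{C|t|}\rho. \tag{8}$$

### 2.3. Propagation of $\mathcal D$ and $\mathcal E$

Let $\omega=(1+|x|)^{-1}$ on the line and $\omega=1$ on the circle. For a bounded sequence $F=(F_j)$ in $L^p$, define
$$N^1_R(F)=\sup_j\|F_j\|_{L^p(2^j\rho\ge R)},\qquad N^2_R(F)=N_R^1(\omega F),\qquad N^3_R(F)=\sup_{(j,E)\ R\text{-admissible}}\|F_j\|_{L^p(E)} .$$
These seminorms decrease as $R\to\infty$ to seminorms $N^i$. We have $N^1(g(t))=\mathcal D(u(t))$ and $N^3(g(t))=\mathcal E(u(t))$. Also, $N^2(g(t))=0$ if and only if $\mathcal D_{\rm loc}(u(t))=0$, because $\mathcal D_L\le(1+L)N^2$ and $N^2\le\mathcal D_L+C/L$.

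**Lemma 2.** *For $N\in\{N^1,N^2,N^3\}$ and $t,t'\in I$,*
$$N(g(t))+N(r(t))\le CN(g(t')).$$

*Proof.* The seminorm $N$ is monotone in $|F_j|$, and $N(F)\le\limsup_j\|F_j\|_p$. It has two further properties.

First, $\eta^t$ and its inverse have bounded derivatives, move points a bounded distance, and change $\rho$ and $\omega$ by bounded factors. Hence $N_R(F\circ(\eta^t)^{\pm1})\le CN_{R/C}(F)$, and so $N(F\circ(\eta^t)^{\pm1})\le CN(F)$.

Second, let $G_j=k_j*|F_{j+l}|$ with $|l|\le2$. The part of $k_j(y)$ in $|y|>n2^{-j}$ has integral at most $2/n$. Suppose $|y|\le n2^{-j}$ and $2^j\ge R\ge2n$. Translation by $y$ then maps $\{2^j\rho\ge R\}$ into $\{2^{j+l}\rho\ge R/8\}$, changes $\omega$ by a factor at most $2$, and maps each cell into the union of itself and its neighbours. By Minkowski's inequality,
$$N_R(G)\le CN_{R/12}(F)+\frac Cn\sup_j\|F_j\|_p,$$
with $C$ independent of $n$. Letting $R\to\infty$ and then $n\to\infty$ gives $N(G)\le CN(F)$.

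The second property and (3) give $N(r(t))\le CN(g(t))$. Now subtract (5) at time $t'$ from (5) at time $t$, apply $N_R$, and let $R\to\infty$. The integrands are bounded and lower semicontinuous in $\tau$, so dominated convergence applies. By the first property,
$$N(g(t))\le CN(g(t'))+C\Big|\int_{t'}^tN(g(\tau))\,d\tau\Big|.$$
Gronwall's inequality finishes the proof. ∎

## 3. Proof of Theorem C

We use the Riccati form of the Camassa–Holm Lax pair [3], written so that $u_{xx}$ does not appear. The plan is to show that the spectral problems on the two sides of a resting particle have the same Weyl function after reflection.

### 3.1. An inverse uniqueness lemma

We quote the following theorem; see [2], [15, Chapters 3 and 5], or [8, Theorem 2.2].

**De Branges' theorem.** *Let $H(y)\ge0$ be a measurable real symmetric $2\times2$ matrix function on $[0,\infty)$ with $\operatorname{tr}H=1$. For $\operatorname{Im}\lambda>0$, the system*
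$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=-\lambda HY \tag{9}$$
*has a nonzero solution with $\int_0^\infty Y^*HY<\infty$, unique up to a factor. The Weyl function $m(\lambda)=Y_1(0)/Y_2(0)$ is holomorphic or identically $\infty$, and it determines $H$ almost everywhere.*

The change of variables in the next proof follows the reduction of the Camassa–Holm spectral problem to strings and canonical systems by Eckhardt and Kostenko [5, 6, 7].

**Lemma 3.** *Let $v_1,v_2\in C^1([0,\infty))$ be real, with $v_1(0)=v_2(0)=0$. Suppose that for each $\lambda$ in a nonempty open subset of the upper half-plane there are $W_1,W_2\in C^1([0,\infty))$ with*
$$W_i'=\tfrac14+\lambda v_i-(W_i-\lambda v_i')^2,\qquad \operatorname{Re}(W_i-\lambda v_i')\le-\tfrac14,\qquad W_1(0)=W_2(0).$$
*Then $v_1=v_2$.*

*Proof.* Drop the index $i$. Put $M=W-\lambda v'$, $\psi(y)=\exp\int_0^yM$, $q=e^{-y}(v+v')$, and
$$Y_1=e^{-y/2}\big(W+\tfrac12+\lambda v\big)\psi,\qquad Y_2=\lambda e^{y/2}\psi,\qquad H=e^y\begin{pmatrix}1&-q\\-q&q^2\end{pmatrix}.$$
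Direct computation, using the equation for $W$ in the last identity, gives
$$Y_1-qY_2=e^{-y/2}(M+\tfrac12)\psi,\qquad Y_2'=\lambda e^y(Y_1-qY_2),\qquad Y_1'=qY_2' .$$
So $Y$ solves (9), and $Y^*HY=|M+\frac12|^2|\psi|^2$.

We check that this is integrable. By (9), the function $\operatorname{Im}(Y_1\overline{Y_2})$ has derivative $-\operatorname{Im}\lambda\;Y^*HY$. If $Y^*HY$ were not integrable, this function would tend to $-\infty$. It equals $\operatorname{Im}\big(\bar\lambda(M+\frac12)\big)|\psi|^2$, and $|\psi|\le e^{-y/4}$. Writing $E=-\operatorname{Im}(Y_1\overline{Y_2})$, we would get $E'\ge c\,E^2|\psi|^{-2}\ge cE^2$ with $E>0$ for large $y$. This forces blow-up at a finite $y$, which is impossible. (When $M$ is bounded, as in our application, integrability is immediate.)

Use $\ell(y)=\int_0^y\operatorname{tr}H$ as a new variable. It ranges over $[0,\infty)$ and turns (9) into a system with a matrix $\hat H$ of trace one, preserving $\int Y^*HY$. The Weyl function of this system is $(W(0)+\frac12)/\lambda$. By the identity theorem and de Branges' theorem, $\hat H_1=\hat H_2=:\hat H$.

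Now $\int_0^{\ell_i(y)}\hat H=\int_0^yH_i$. The upper left entry of the right side is $e^y-1$ for both $i$, and the upper left entry of $\hat H$ is positive. Hence $\ell_1=\ell_2$, and so $H_1=H_2$. Thus $v_1+v_1'=v_2+v_2'$. Since $v_1(0)=v_2(0)$, we get $v_1=v_2$. ∎

### 3.2. The two Weyl functions along a particle

By hypothesis, the closed set $\{t:U(t,x_0)=0\}$ is uncountable. It therefore contains a nonempty set $\Theta$ without isolated points. Fix $t_*\in\Theta$.

*Step 1: construction.* For complex $\lambda$ and $w$, put
$$F(t,x,w)=J\big[\tfrac14+\lambda U-(w-\lambda A)^2\big].$$
The map $(t,\lambda,w)\mapsto w_x-F(t,\cdot,w)$ is $C^1$ from $I_*\times\mathbb C\times C_b^1$ to $C_b$, and it is holomorphic in $(\lambda,w)$. It vanishes at $\lambda=0$, $w=\pm\frac12$. Its derivative in $w$ there is $\partial_x\pm J$. This is an isomorphism $C^1_b\to C_b$, since $J$ is bounded above and below by positive constants.

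The implicit function theorem gives solutions $w_\pm(t,\cdot,\lambda)\in C_b^1$ of $w_x=F$, for $t$ in an open interval $I'\ni t_*$ and $|\lambda|<\lambda_0$. As $C_b^1$-valued maps, they are $C^1$ in $(t,\lambda)$ and holomorphic in $\lambda$. After shrinking $I'$ and $\lambda_0$,
$$w_\pm(t,x,0)=\pm\tfrac12,\qquad \big|w_\pm-\lambda A\mp\tfrac12\big|\le\tfrac14. \tag{10}$$

*Step 2: time evolution.* We claim that $w=w_\pm$ satisfies
$$2\lambda\dot w=\tfrac14-w^2+\lambda U+2\lambda^2(U^2-\Pi). \tag{11}$$
For $\lambda\ne0$, write the right side as $2\lambda G(t,x,w)$. Put $M=w-\lambda A$ and $S=\frac14+\lambda U-M^2$. Then $F=JS$, and (4) gives $G=\frac S{2\lambda}-AM+\lambda\dot A$. Treating $t,x,w$ as independent variables, we compute
$$J^{-1}(F_t+F_wG)=AS-\lambda Q+2AM^2-MS/\lambda,$$
$$J^{-1}(G_x+G_wF)=\tfrac12A+2\lambda UA-\lambda Q-AS-MS/\lambda .$$
The difference is $2A(S+M^2-\frac14-\lambda U)=0$. Hence the bounded $C^1$ function $e=\dot w-G(t,x,w)$ of $x$ satisfies
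$$e_x=F_t+F_w\dot w-G_x-G_wF=F_w\,e=-2JM\,e .$$
By (10), $\operatorname{Re}(JM)$ has a fixed sign and is bounded away from zero. The only solution bounded on $\mathbb R$ is therefore $e=0$. This proves (11).

*Step 3: comparison at $x_0$.* Put
$$a(t,\lambda)=w_-(t,x_0,\lambda),\qquad b(t,\lambda)=-w_+(t,x_0,-\lambda),\qquad d=a-b=\sum_{n\ge0}d_n(t)\lambda^n.$$
The coefficients $d_n$ are $C^1$ by Cauchy's formula, and $d_0=0$. The function $a$ satisfies (11), and $b$ satisfies (11) with $\lambda U$ replaced by $-\lambda U$. On $\Theta\cap I'$ we have $U(t,x_0)=0$, so there
$$2\lambda\dot d=-(a+b)\,d,\qquad a+b=-1+O(\lambda). \tag{12}$$

Suppose $d_0,\dots,d_n$ vanish on $\Theta\cap I'$. This set has no isolated points, so $\dot d_n$ also vanishes on it. The coefficient of $\lambda^{n+1}$ in (12) then gives $d_{n+1}=0$ on $\Theta\cap I'$. By induction, $d(t_*,\lambda)=0$ for all $|\lambda|<\lambda_0$.

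*Step 4: conclusion.* Let $y_0=\eta^{t_*}(x_0)$, $v_1(y)=u(t_*,y_0+y)$ and $v_2(y)=-v_1(-y)$. Both functions vanish at $0$. Express $w_\pm(t_*,x,\lambda)$ as functions $W_\pm(y,\lambda)$ of $y=\eta^{t_*}(x)-y_0$. These solve the Riccati equation of Lemma 3 for $v_1$ on $\mathbb R$.

By (10) and Step 3, the functions
$$W_1(y)=W_-(y,\lambda),\qquad W_2(y)=-W_+(-y,-\lambda)$$
satisfy the hypotheses of Lemma 3. Hence $v_1=v_2$ on $[0,\infty)$, which means $y_0\in Z$. Points of $Z$ are fixed by the flow, so $x_0=y_0\in Z$.

Finally, if $u(\cdot,x_0)$ vanishes on an interval, then some particle rests at $x_0$ during that interval. By what we have proved, that particle starts in $Z$ and never moves, so $x_0\in Z$. The converse was noted in §2.2. ∎

## 4. Proof of Theorem A

In (a)–(c) we may assume $u_0\not\equiv0$. Take $|t|$ so small that $|\eta^t(x)-x|\le1$ and $\rho\circ\eta^t\ge\rho/2$. By (5) and (2),
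$$(g_j(t)-f_j)\circ\eta^t=f_j-f_j\circ\eta^t+O(t)\quad\text{in }L^p.$$
Since $J=1+O(t)$, we obtain, uniformly in $j$ and $1\le L\le\infty$,
$$\|g_j(t)-f_j\|_{L^p(K_L)}\le\|f_j\circ\eta^t-f_j\|_{L^p(K_{L+1})}+C|t|, \tag{13}$$
$$\|f_j\circ\eta^t-f_j\|_{L^p(K_L)}\le\|g_j(t)-f_j\|_{L^p(K_{L+1})}+C|t|. \tag{14}$$
By Bernstein's inequalities, $\|f_j'\|_p\le C2^j$. For $j\ge0$ we can also write
$$f_j=2^{-j}h_j',\qquad\|h_j\|_p\le C. \tag{15}$$

**Upper bound.** On $\{2^j\rho<2R\}$, write
$$f_j\circ\eta^t-f_j=\int_0^tU\,(f_j'\circ\eta^\tau)\,d\tau.$$
By (8), its $L^p$ norm on this set is at most $CR|t|$. On the complement, estimate the two terms separately, using that $\eta^t$ maps $\{2^j\rho\ge2R\}$ into $\{2^j\rho\ge R\}$. With (13), this gives
$$\|u(t)-u_0\|_{(L)}\le2\sup_j\|f_j\|_{L^p(K_{L+2}\cap\{2^j\rho\ge R\})}+CR|t|\qquad(R\ge1).$$
Let $t\to0$ and then $R\to\infty$:
$$\limsup_{t\to0}\|u(t)-u_0\|_{(L)}\le2\mathcal D_{L+2}(u_0),\qquad 1\le L\le\infty. \tag{16}$$

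**Lower bound.** If $z,z'\in Z$, then $u_0$ has period $2(z-z')$. A continuous function with arbitrarily small periods is constant, and an odd constant is zero. So $Z$ is uniformly discrete.

Put $V=U/\rho$ outside $Z$. By (4) and (8), $|\dot V|\le C$. Since $U_x$ is jointly continuous, $V^2$ extends continuously to all $(t,x)$, with value $(AJ)^2$ on $Z$.

We claim that for every $x$ we have $V^2(t,x)>0$ for almost every $t$. For $x\notin Z$ this is Theorem C. For $x\in Z$, (4) gives $\dot A=-\frac12A^2-\Pi<0$, because $u(t)\not\equiv0$. So $A(\cdot,x)$ has at most one zero, and the claim follows.

Fix $L<\infty$ and any interval $[a,b]$ of small times, $a<b$. Write $\langle\cdot\rangle$ for the average over $t\in[a,b]$, and put
$$\mu_\varepsilon=\frac{V^2}{V^2+\varepsilon^2}\in[0,1].$$
The functions $\langle\mu_\varepsilon\rangle$ are continuous in $x$, and by the claim they increase pointwise to $1$ as $\varepsilon\downarrow0$. By Dini's theorem, the convergence is uniform on $K_L$.

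Let $R\ge1$ and $\Omega_j=K_L\cap\{2^j\rho\ge R\}$. This set is empty for $j=-1$. On $\Omega_j$, (15) gives
$$\mu_\varepsilon\,(f_j\circ\eta^t)=\frac1{2^j\rho}\,\frac V{V^2+\varepsilon^2}\,\partial_t(h_j\circ\eta^t).$$
The factor $V/(V^2+\varepsilon^2)$ is bounded by $1/\varepsilon$, and its time derivative by $C/\varepsilon^2$. Integrating by parts in $t$,
$$\big\|\langle\mu_\varepsilon\,(f_j\circ\eta^t)\rangle\big\|_{L^p(\Omega_j)}\le C_{\varepsilon,a,b}/R .$$
Now use the identity
$$\langle\mu_\varepsilon\rangle f_j=\langle\mu_\varepsilon(f_j-f_j\circ\eta^t)\rangle+\langle\mu_\varepsilon\,(f_j\circ\eta^t)\rangle.$$
Minkowski's inequality and (14) give
$$\Big(\min_{K_L}\langle\mu_\varepsilon\rangle\Big)\|f_j\|_{L^p(\Omega_j)}\le\big\langle\|u(t)-u_0\|_{(L+1)}+C|t|\big\rangle+C_{\varepsilon,a,b}/R .$$
Take the supremum over $j$, let $R\to\infty$, and then let $\varepsilon\to0$. The left side tends to $\mathcal D_L(u_0)$.

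The function averaged on the right is bounded and lower semicontinuous, and $C$ does not depend on $a$, $b$ or $L$. Since $[a,b]$ is arbitrary, Lebesgue's differentiation theorem yields
$$\|u(t)-u_0\|_{(L+1)}\ge\mathcal D_L(u_0)-C|t|\quad\text{for almost every small }t. \tag{17}$$

**Part (a)** follows from (16) with $L=\infty$ and from (17) with $L\in\mathbb N$.

**Parts (b) and (c).** By Lemma 2, each of the conditions $\mathcal D(u(t))=0$ and $\mathcal D_{\rm loc}(u(t))=0$ holds either at all times or at none. Apply (16) and (17) with an arbitrary $t_0\in I_*$ as initial time. This gives (c) and the first assertion of (b).

Suppose that in case (b) $u$ were Bochner measurable on an interval. By Lusin's theorem, its restriction to some compact set of positive measure would be continuous. This contradicts (a), applied with a density point of that set as initial time.

**Part (d).** For a compact interval $K$ of length less than $1$, put $n_K(f)=\limsup_j\|\Lambda_jf\|_{L^p(K)}$. This is a continuous seminorm on $B$. So the set
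$$\mathcal O=\bigcup_K\big\{f\in B:\ \min_K|f|>0,\ n_K(f)>0\big\}$$
is open. If $f\in\mathcal O$, the corresponding $K$ does not meet the closed set $Z(f)$. Hence $\mathcal D_{\rm loc}(f)\ge n_K(f)>0$.

To see that $\mathcal O$ is dense, let $f\neq0$. Choose $K$, with midpoint $x_0$, on which $f$ does not vanish. Let $\Psi\ne0$ be a real Schwartz function with spectrum in $\frac43\le|\xi|\le\frac32$, and put
$$\phi=\sum_{n\ge0}2^{-n(s-1/p)}\Psi\big(2^n(x-x_0)\big),$$
periodized in the case of the circle. Then $\phi\in B$ and $n_K(\phi)=\|\Psi\|_{L^p(\mathbb R)}>0$. Since $n_K$ is a seminorm, $n_K(f+\varepsilon\phi)=0$ for at most one $\varepsilon$. So $f+\varepsilon\phi\in\mathcal O$ for arbitrarily small $\varepsilon$. ∎

## 5. Proof of Theorem B

By §2.2, for $v_0$ near $u_0$ the solution $v$ exists on $[0,T]$ and is uniformly bounded in $B$. Let $\zeta^t$ be its flow and let $w=v-u$. All constants below are uniform for such $v_0$.

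### 5.1. Upper bound

For a cell $\Gamma$ put $b_\Gamma=\sup_{[0,T]\times\Gamma}|w|$, and let $\beta=\|(b_\Gamma)_\Gamma\|_{\ell^p}$. We first show that $\beta\to0$ as $v_0\to u_0$.

For $j\ge0$ and $h\in C^1(\Gamma)$,
$$\sup_\Gamma|h|\le2^{j/p}\big(\|h\|_{L^p(\Gamma)}+2^{-j}\|h'\|_{L^p(\Gamma)}\big).$$
Applying this to each dyadic block gives $\|(\sup_\Gamma|h|)_\Gamma\|_{\ell^p}\le C\|h\|_{B^{1/p}_{p,1}}$. Hence
$$\beta\le C\|w(0)\|+C\int_0^T\|w_t\|_{B^{1/p}_{p,1}}\,dt.$$
By (1) and §2.2, $w_t\to0$ in $C([0,T];L^p)$, and $w_t$ stays bounded in the algebra $B^{s-1}_{p,\infty}$. Since $s-1>1/p$, interpolation gives $\beta\to0$.

Fix $\theta>0$, and fix an integer $n$ larger than the distance travelled by any particle of $u$ or $v$ during $[0,T]$. For a given $j$, let $E_0$ be the union of the cells with $2^jb_\Gamma>\theta$. Let $E_1$ and $E_2$ be its closed neighbourhoods of radii $n$ and $2n$. By Chebyshev's inequality,
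$$\|1_{E_2}\|_p\le(4n+1)2^j\beta/\theta.$$
So either $E_2$ is empty, or $(j,E_2)$ is $R$-admissible with $R=\theta/((4n+1)\beta)$. This $R$ does not depend on $j$.

*Outside $E_1$*, use the equation
$$(\partial_t+v\partial_x)\Lambda_jw=-w\,\partial_xg_j+r_j[v]-r_j[u].$$
Trajectories of $v$ that end outside $E_1$ avoid $E_0$, so $|w|\le\theta2^{-j}$ along them. By (2) and Bernstein's inequality,
$$\|\Lambda_jw(t)\|_{L^p(E_1^c)}\le C\Big(\|w(0)\|+\theta+\int_0^t\|w\|\,d\tau\Big).$$

*On $E_1$*, apply (5) to $u$ and to $v$ separately. The trajectories involved stay in $E_2$. Use (2) to replace $r_j[v]$ by $r_j[u]$. This gives
$$\|\Lambda_jw(t)\|_{L^p(E_1)}\le C\Big(N^3_R(f)+\int_0^TN_R^3(r(\tau))\,d\tau+\|w(0)\|+\int_0^t\|w\|\,d\tau\Big).$$

Add the two bounds, take the supremum over $j$, and apply Gronwall's inequality:
$$\sup_{[0,T]}\|w\|\le C\Big(\|w(0)\|+\theta+N^3_R(f)+\int_0^TN_R^3(r(\tau))\,d\tau\Big).$$
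As $v_0\to u_0$ we have $R\to\infty$. By dominated convergence and Lemma 2, the upper limit of the right side is at most $C(\theta+\mathcal E(u_0))$. Letting $\theta\to0$ gives the upper bound.

### 5.2. Lower bound

We add a small smooth perturbation that shifts the phase of one dyadic block. This mechanism is also used in [10]. Averaging over the shift makes it work for an arbitrary datum.

Fix a small $t>0$. For large $R$, choose an $R$-admissible pair $(j,E)$ with $\|f_j\|_{L^p(E)}\ge\mathcal E(u_0)-1/R$. By (15), the average of $f_j(\cdot+\sigma2^{-j})$ over $0\le\sigma\le t^{-1/2}$ has $L^p$ norm at most $C\sqrt t$. Hence some $\sigma\in[0,t^{-1/2}]$ satisfies
$$\|f_j(\cdot+\sigma2^{-j})-f_j\|_{L^p(E)}\ge\mathcal E(u_0)-1/R-C\sqrt t. \tag{18}$$

Mollify the indicator of the $1$-neighbourhood of $E$ with a fixed mollifier supported in $[-1,1]$. This gives $\phi$ with $\phi=1$ on $E$, $\|\phi\|_{W^{1,\infty}}\le C$ and $\|\phi\|\le C\|1_E\|_p$. Put
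$$v_0=u_0+t^{-1}\sigma2^{-j}\phi .$$
By admissibility, $\|v_0-u_0\|\le Ct^{-3/2}/R$, which tends to $0$ as $R\to\infty$.

By (4) and by (7) with $q=\infty$, uniformly in $x$,
$$\zeta^t-\eta^t=t(v_0-u_0)-\int_0^t(t-\tau)\,\delta Q(\tau)\,d\tau=\sigma2^{-j}\big(\phi+O(t)\big).$$
Let $\kappa=(\eta^t)^{-1}\circ\zeta^t$. Both flows have derivative $1+O(t)$. Therefore $\kappa'\ge\frac12$ for small $t$, and
$$|\kappa(x)-x-\sigma2^{-j}|\le C\sigma t\,2^{-j}\le C\sqrt t\,2^{-j}\qquad(x\in E).$$
For $0\le\nu\le1$, the maps $\kappa_\nu(x)=\nu\kappa(x)+(1-\nu)(x+\sigma2^{-j})$ also have derivative at least $\frac12$. Hence
$$\|f_j\circ\kappa-f_j(\cdot+\sigma2^{-j})\|_{L^p(E)}\le C\sqrt t\,2^{-j}\int_0^1\|f_j'\circ\kappa_\nu\|_p\,d\nu\le C\sqrt t. \tag{19}$$

Finally, (5) for $u$ and for $v$ gives
$$(\Lambda_jw(t))\circ\zeta^t=f_j-f_j\circ\kappa+O\big(t+\|v_0-u_0\|\big)\quad\text{in }L^p .$$
Combining this with (18) and (19),
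$$\|v(t)-u(t)\|\ge\mathcal E(u_0)-C\sqrt t-1/R-C\|v_0-u_0\| .$$
Letting $R\to\infty$ proves the fixed-time assertion. Letting $t\to0$ afterwards proves the lower bound on $[0,T]$. ∎
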